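\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\zcut}{z_\text{cut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qb}{{\bar q}}
\newtheorem{prop}{Proposition}

\title{Jet Flavour from Grooming to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Predictions for flavoured jets with massless quarks need an infrared and collinear (IRC) safe flavour label. The algorithms designed to provide one at all orders use flavour information at intermediate steps, including that of particles outside the jet. Soft Drop flavour needs neither, but it is safe only through next-to-next-to-leading order. We show that both advantages can be kept at every order. We introduce a groomer that sees only the momenta of a jet's constituents, and define the jet flavour as the sum of the flavours it retains. The jet finder is unchanged, and for two constituents the groomer is exactly Soft Drop. We prove IRC safety for any number $N$ of partons and any hierarchy of soft and collinear emissions: with exact tree-level matrix elements, in lepton or hadron collisions, the mislabelled cross section vanishes as a power of the resolution scale, up to logarithms. The power we obtain is proportional to $1/N$, and we show that no groomer of this kind can improve the $N$ dependence of the kinematic estimate behind it.
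\end{abstract}

\section{Introduction}

Many collider measurements ask which kind of parton produced a jet. Higgs decays to bottom quarks and the charm content of the proton are familiar examples. To compare such measurements with calculations for massless quarks, the flavour label must be insensitive to unresolved radiation.

The net flavour of a jet's constituents does not have this property. At next-to-next-to-leading order (NNLO) a soft gluon can produce a $q\qb$ pair of which only one member enters the jet. Banfi, Salam and Zanderighi identified the problem and addressed it with a flavour-dependent clustering distance~\cite{BSZ}. Caletti, Larkoski, Marzani and Reichelt (CLMR)~\cite{CLMR} instead took a jet from any algorithm, reclustered it with JADE, applied Soft Drop (SD)~\cite{SD}, and summed the surviving flavours. Their procedure is \emph{local}, since it uses nothing outside the jet. It is also \emph{flavour-blind}, since flavour enters only in the final sum. It is infrared and collinear (IRC) safe through NNLO, but CLMR showed that it fails at the next order and left an all-order version as an open problem.

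Three later algorithms aim at all-order safety with exact or approximate anti-$k_T$~\cite{antikt} kinematics: flavoured anti-$k_T$~\cite{CMP}, flavour dressing~\cite{GHS} and interleaved flavour neutralisation~\cite{IFN}. None is local or flavour-blind, and the flavour information they require is an obstacle to their direct use on data~\cite{LH}. Their safety is supported by general arguments, by the analysis of particular configurations, and by numerical tests through $\mathcal O(\alpha_s^6)$~\cite{IFN}. Those tests also found failures, between $\alpha_s^2$ and $\alpha_s^4$, in the original versions of Refs.~\cite{BSZ,CMP,GHS}, which were then amended. We know of no analytic bound on the mislabelling rate at arbitrary multiplicity for any of these algorithms. Other approaches introduce a fragmentation function or a collinear cutoff~\cite{WTAflav,LR}, subtract the soft logarithms~\cite{Larkoski}, or restore quark-mass effects at NNLO~\cite{Generet}.

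In this paper we construct a local, flavour-blind groomer whose flavour sum is safe at every order. Emissions that are close in the Lund plane~\cite{Lund} are linked, and linked emissions are kept or dropped together. For $N$ final-state partons with radiation unresolved at a scale $\lambda$, we prove that the tree-level cross section for a wrong label is at most of order $\lambda^{1/(KN)}$ times logarithms, with an explicit constant $K$.

Several tools are borrowed. The linking step is Kruskal's algorithm~\cite{Kruskal} with two seeds, as used in image segmentation~\cite{Cousty}. Grouping nearby defects so that pair-created charges cancel is the idea behind cluster decoders for topological codes~\cite{BravyiHaah}. Our amplitude estimate is a version of physical-gauge power counting~\cite{Sterman,CG} that is uniform over phase space.

We use ``IRC safe'' in the same sense as Refs.~\cite{CLMR,IFN}: in every unresolved limit, real-emission events receive the label of the underlying resolved event, apart from a power-suppressed contribution. We take as given the kinematic safety of the jet finder and the general theory by which such observables have finite virtual-plus-real corrections~\cite{Sterman}. We do not re-derive the power counting of loop amplitudes.

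Sec.~\ref{sec:groom} recalls why SD flavour fails, and Sec.~\ref{sec:alg} defines the new groomer. Sec.~\ref{sec:proof} proves its safety. Sec.~\ref{sec:limit} derives a limit on all local, flavour-blind groomers, and Sec.~\ref{sec:concl} contains our conclusions. The matrix-element estimates are in App.~\ref{app:tree}.

\section{Obstacles to Soft Drop Flavour}\label{sec:groom}

We measure energies in units of the collider energy. For unit vectors $\hat n_i$ we use the angular distance $\theta_{ij}=|\hat n_i-\hat n_j|$, so that $2p_i\cdot p_j=E_iE_j\theta_{ij}^2$. Flavour is any additive label $f$ with $f_g=0$ and $f_q+f_\qb=0$. This covers net flavour and flavour modulo two, for one or several species.

SD keeps an emission with energy fraction $z$ and angle $\theta$ if
\begin{equation}\label{eq:sd}
z>\zcut\left(\frac{\theta^2}{R^2}\right)^{\beta},
\end{equation}
where $R$ is the jet radius, $0<\zcut<1/2$ and $\beta>0$. CLMR found two ways in which the resulting flavour sum can diverge.

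First, the boundary of Eq.~\eqref{eq:sd} extends to arbitrarily small $z$ and $\theta$. With angular-ordered reclustering, a $q\qb$ pair with comparable energies and angles can straddle it anywhere along its length, which gives a divergence at NNLO. JADE reclustering cures this by merging the pair first. Second, SD stops once a branching passes. At the next order, a hard branching can therefore shield a soft quark whose partner is outside the jet.

The second problem suggests examining every emission. The first suggests letting the boundary depend on the event. At fixed order there are finitely many emissions, while the Lund plane widens without limit towards the infrared. Far from the hard region there is thus always a wide empty gap in which to place the boundary, and a quark pair that spans a wide gap is power suppressed. The algorithm below finds such gaps automatically.

\section{Soft Drop Flavour with Linked Emissions}\label{sec:alg}

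The input is the list of constituents of a jet $J$, found with any algorithm. At a hadron collider, energies and angles are replaced by transverse momenta and rapidity--azimuth distances.

\begin{enumerate}
\item Recluster $J$ into a single tree with the Cambridge/Aachen algorithm~\cite{CA} and winner-take-all recombination~\cite{WTA}. At each step the two branches with the closest axes merge, their energies add, and the axis of the harder one is retained. Every axis is thus the direction of a constituent. Call the constituent along the final axis the \emph{root}.

\item Every other constituent $i$ is the axis of the softer branch in exactly one merging. Let $\omega_i$ be the energy of that branch, $z_i$ its fraction of the merged energy, and $\theta_i$ the merging angle. The axis of the harder branch is the \emph{parent} of $i$. For the root, $\omega$ is the jet energy.

\item Form a graph on the constituents and one extra vertex $\partial$. Each non-root $i$ has a \emph{parent link} to its parent and a \emph{drop link} to $\partial$, with costs
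\begin{equation}\label{eq:costs}
d_i=\frac1{z_i}\,,\qquad d_{i\partial}=\frac1{\zcut}\left(\frac{R}{\theta_i}\right)^{2\beta}.
\end{equation}
Any two non-root constituents also have a \emph{Lund link}, with cost
\begin{equation}\label{eq:lund}
d_{ij}=\frac1{\zcut}\,\frac{\max(\omega_i,\omega_j)}{\min(\omega_i,\omega_j)}
\left(\frac{\max(\theta_i,\theta_j,\theta_{ij})}{\min(\theta_i,\theta_j)}\right)^{4\beta}.
\end{equation}

\item Start with each vertex in its own group and examine the links in order of increasing cost. Skip a link whose ends are already in the same group. \emph{Veto} a link that would join the group of the root to the group of $\partial$. \emph{Accept} any other link and merge its two groups.

\item Keep the constituents in the group of the root and drop those in the group of $\partial$. The jet flavour $F(J)$ is the sum of the flavours of the kept constituents.
\end{enumerate}

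Because of the drop links, every constituent ends in one of the two groups. Ties have measure zero and may be broken in any way. The groomer is used only to assign the label, so the jet's momentum is unchanged.

\subsection{Behaviour at Low Orders}

For two constituents there is no Lund link. The softer one is kept if $d_i<d_{i\partial}$, which is exactly Eq.~\eqref{eq:sd}. The next-to-leading-order flavour fractions of Ref.~\cite{CLMR} therefore carry over.

Consider next a soft-collinear pair that straddles Eq.~\eqref{eq:sd}. As the pair moves into the infrared, the link between its members keeps a finite cost, while the costs of all links to the root and to $\partial$ diverge. The pair is joined first and contributes no net flavour.

Finally, consider a hard quark, a hard gluon and a soft wide-angle quark, the configuration that defeats JADE reclustering. The soft quark's drop link has a finite cost and all its other links diverge. It is dropped, whatever happens to the hard branching.

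\subsection{Elementary Properties}

We will use four facts about jets with at most $N$ constituents.
\begin{itemize}
\item[(G1)] Successive merging angles never decrease, because the set of axes only shrinks. Hence $\theta_i\ge\theta_j$ if a non-root $i$ is the parent of $j$. Also, at merging angle $\theta$, any two constituents of the merged branch are within $N\theta$ of each other.
\item[(G2)] Across a parent or Lund link of cost $d$, $\omega$ changes by a factor of at most $2^Nd$. For parent links this holds because a branch at most doubles its energy each time it retains its axis.
\item[(G3)] The two ends of a link that is not vetoed have the same fate. Here $\partial$ counts as dropped.
\item[(G4)] If a non-root $i$ is kept, the first link on the accepted path from $i$ to the root costs at most $d_{i\partial}$. Otherwise $i$ would not yet be joined to the root when its drop link is examined, and it would end in the group of $\partial$.
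\end{itemize}

\section{Proof of IRC Safety to All Orders}\label{sec:proof}

Let the event have $N\ge2$ final-state partons. We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $N$, the process and the parameters of the algorithm, but not on the momenta. We write $A\sim B$ if both $A\lesssim B$ and $B\lesssim A$.

In hadron collisions we consider jets above a fixed transverse momentum and within a bounded rapidity range. There the two sets of coordinates differ by bounded factors, which affects only constants. Incoming partons are crossed to the final state for the purpose of counting flavour. They keep their beam directions and are assigned $E=1$.

\subsection{Unresolved Limits and Quark Pairs}

A resolved jet $J_0$ has \emph{margin} $\eps$ if its energies and mutual angles are at least $\eps$, and if any two angles, energies or costs that the algorithm compares differ by a factor of at least $1+\eps$. Almost every jet has a positive margin.

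A jet $J$ is \emph{$\lambda$-close} to such a $J_0$ if
\begin{itemize}
\item[(C1)] every constituent of $J$ has $E\le\lambda$ or lies within an angle $\lambda$ of some $a\in J_0$;
\item[(C2)] the energy within an angle $\lambda$ of each $a\in J_0$ differs from $E_a$ by at most $\lambda$;
\item[(C3)] every parton within an angle $\eps$ of some $a\in J_0$ belongs to $J$.
\end{itemize}
These conditions express the kinematic safety of the jet finder, away from its own decision boundaries. They allow any hierarchy among the unresolved partons. They also allow soft wide-angle partons to be placed inside or outside $J$ arbitrarily.

Not every such configuration is singular, because quarks cannot become soft one at a time at leading power. To make this quantitative, call an event \emph{$\eps$-paired} if its quarks and anti-quarks can be divided into pairs $\{q,\qb\}$ with the following properties, where $E_+$ and $E_-$ are the larger and smaller energies in a pair:
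\begin{itemize}
\item[(P1)] $E_-\ge\eps E_+$, and $f_q+f_\qb=0$ whenever $E_+<\eps$;
\item[(P2)] every parton $k$ with $E_k>E_+/\eps$ satisfies $\min(\theta_{qk},\theta_{\qb k})\ge\eps\,\theta_{q\qb}$.
\end{itemize}
Thus partners have similar energies, and neither is exceptionally close to a much harder parton. Hard pairs need not be neutral, which allows for $W$ emission. The pairing is a device of the proof and is never used by the groomer.

Call a pair \emph{soft} if $E_+<\eps^3$. We assign to each $a\in J_0$ the net flavour $f_a$ of the members of non-soft pairs within an angle $\lambda$ of $a$. We will see that $f_a$ equals the total flavour in a narrow, isolated cone around $a$. It is therefore independent of the pairing, and it is the parent flavour that appears in collinear factorisation~\cite{CG}.

The proof has a kinematic part and a dynamical part.

\begin{prop}\label{prop:kin}
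Let $K=6+12\beta+4/\beta$. For every $N$ and all sufficiently small $\eps$, the following holds. If an event is $\eps$-paired and $J$ is $\lambda$-close to a jet $J_0$ of margin $\eps$, with $\lambda\le\eps^{KN}$, then $F(J)=F(J_0)$.
\end{prop}

\begin{prop}\label{prop:dyn}
Consider the tree-level production of $N$ massless partons in the decay of a colour-singlet current, or in a hadron collision with a hard jet and at most one massive colourless boson. Regulate the cross section by requiring all energies and angles to exceed $\tau<1/2$. Then
\begin{equation}\label{eq:unpaired}
\sigma_N(\text{not $\eps$-paired})\lesssim\eps\,\log^{2N}\frac1\tau\,.
\end{equation}
\end{prop}

Proposition~\ref{prop:dyn} makes no reference to the groomer and is proved in App.~\ref{app:tree}. We prove Proposition~\ref{prop:kin} in the next three subsections. Throughout, we set
\begin{equation}
W=\eps^{-5-12\beta},\qquad \Lambda=\eps^{-3-2/\beta},
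\end{equation}
and call a link \emph{cheap} if its cost is at most $W$. Note that $\Lambda^{4\beta}=W/\eps^3$.

\subsection{Stability of the Resolved Partons}\label{sec:stable}

For each final-state parton, take its angle to the nearest parton of $J_0$. One of the $N+1$ intervals $(\lambda\Lambda^m,\lambda\Lambda^{m+1}]$, with $m=0,\dots,N$, contains none of these $N$ angles. Write this interval as $(\delta,\Lambda\delta]$. Our choice of $K$ gives
\begin{equation}\label{eq:delta}
\lambda\le\delta\le\lambda\Lambda^N\le\Lambda^{-2}.
\end{equation}
Let the \emph{cone} $C_a$ consist of the partons within $\delta$ of $a\in J_0$. All other partons are farther than $\Lambda\delta$ from $a$. Each cone lies in $J$ and contains a parton with $E\gtrsim\eps$. The constituents outside the cones have $E\le\lambda$.

Distances inside a cone are at most $2\delta$, so each cone clusters completely before it merges with anything else. Let $x_a$ be its axis at that point. A branch that contains a complete cone always wins against one that contains none. The $x_a$ therefore merge among themselves as if the other constituents were absent, with angles and energies that differ from those of $J_0$ by relative amounts $\lesssim\delta/\eps\ll\eps$. By the margin condition, the tree on the $x_a$ is that of $J_0$.

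Call the $x_a$ and $\partial$ \emph{anchors}, and all other vertices \emph{unresolved}. The links between anchors have the same order as in $J_0$. They are all cheap, since their costs are $\lesssim\eps^{-1-4\beta}$. An unresolved vertex $i$ is of one of two types.
\begin{itemize}
\item If $i$ lies outside the cones, then $\omega_i\le N\lambda$.
\item If $i\in C_a$, then $\theta_i\le2\delta$, and its parent and children are in $C_a$. By Eq.~\eqref{eq:delta}, its drop link costs $\gtrsim\delta^{-2\beta}\ge\Lambda^{4\beta}$. Its Lund links to vertices outside $C_a$ also cost $\gtrsim\Lambda^{4\beta}$. All its cheap links therefore stay within $C_a$.
\end{itemize}

Now let $U$ be a set of unresolved vertices connected by cheap links, and suppose that $U$ has a cheap link to some $x_a$. By (G2), every $i\in U$ has
\begin{equation}
\omega_i\gtrsim\eps\,W^{-N}\gg\lambda\,.
\end{equation}
All members of $U$ are then of the second type, so $U\subset C_a$ and $U$ has no cheap link to another anchor. Hence no such set $U$ has cheap links to two different anchors.

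It follows that a simple path of cheap links between two anchors contains no unresolved vertex. Cheap links are examined before all others, so the links between anchors are skipped, vetoed or accepted exactly as in $J_0$. Furthermore, a vetoed cheap link completes a simple path of cheap links from the root to $\partial$, so both its ends are anchors. Together with (G3), this shows:
\begin{itemize}
\item[(S1)] $x_a$ is kept in $J$ if and only if $a$ is kept in $J_0$;
\item[(S2)] the two ends of a cheap link have the same fate if either is unresolved.
\end{itemize}

\subsection{Removal of Soft Wide-Angle Partons}

We next show:
\begin{itemize}
\item[(S3)] a constituent at an angle of at least $\eps^3$ from every $a\in J_0$ is dropped.
\end{itemize}
Suppose that it is kept, and follow the accepted path from it to the root. The path has fewer than $N$ links and covers an angle of at least $\eps^3-\delta>\eps^3/2$. Let $i\to j$ be its first link with $\theta_{ij}\ge\eps^3/(2N)$. The vertex $i$ is still at least $\eps^3/2$ from every $a$, so it is unresolved.

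If $i\to j$ is a parent link, in either direction, then $\theta_i\ge\theta_{ij}$ by (G1). If it is a Lund link, then (G4) gives
\begin{equation}
\left(\frac{\theta_{ij}}{\theta_i}\right)^{4\beta}\le\left(\frac R{\theta_i}\right)^{2\beta},
\qquad\text{so that}\qquad\theta_i\ge\frac{\theta_{ij}^2}{R}\,.
\end{equation}
This step is the reason for the larger angular exponent in Eq.~\eqref{eq:lund}. In both cases $\theta_i\gtrsim\eps^6$, so $d_{i\partial}\lesssim\eps^{-12\beta}$ and the drop link of $i$ is cheap. By (S2), $i$ is dropped, which is a contradiction.

\subsection{Cancellation of Soft Quark Pairs}

Take a soft pair, and call a parton \emph{heavy} if its energy exceeds $E_*=E_+/\eps$. Since $E_*<\eps^2$, every cone contains a heavy parton. By (P1), the pair is neutral and $E_*\le E_-/\eps^2$.

The pair does not affect the flavour of any cone. Indeed, if $q\in C_a$, then (P2) applied to a heavy parton of $C_a$ gives $\theta_{q\qb}\le2\delta/\eps$. Thus $\qb$ is within $\Lambda\delta$ of $a$ and belongs to $C_a$ as well. The same holds with $q$ and $\qb$ exchanged.

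We now show that the pair does not affect $F(J)$ either. This is trivial if neither member is in $J$.

\paragraph{One member in the jet.}
Let $q\in J$ and $\qb\notin J$. If $q$ were within $\eps^3$ of some $a\in J_0$, then (P2) would give $\theta_{q\qb}\le2\eps^2$, and (C3) would put $\qb$ in $J$. Hence $q$ is dropped, by (S3).

\paragraph{Both members in the jet.}
Let $r$ be the angle from $q$ to the nearest heavy constituent $k$. Consider the first merging that joins the branch $B$ containing $q$ to a branch $B'$ containing a heavy parton. Let $u$ be the axis of the softer of $B$ and $B'$. We claim that
\begin{equation}\label{eq:u}
E_q\le\omega_u\le NE_*\,,\qquad\theta_u\sim r\,,\qquad\theta_{uq}\lesssim r\,.
\end{equation}
The first relation holds because $B$ contains $q$ and no heavy parton, while $B'$ has energy above $E_*$. By (G1), both $r$ and $\theta_{uq}$ are at most $N\theta_u$. To bound $\theta_u$ from above, follow the separation between the axes of the branches that contain $q$ and $k$. It starts at $r$. Each merging moves an axis by the smallest current distance, so the separation at most doubles at each step. Therefore $\theta_u\le2^Nr$, which proves Eq.~\eqref{eq:u}.

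The parent links from $q$ to the axis of $B$ cost at most $NE_*/E_q\lesssim\eps^{-2}$. If $u$ is not the axis of $B$, its parent link joins it to that axis at a cost of at most $N+1$. All these links are cheap. Each has an end with $\omega\le NE_*\ll\eps$, which must be unresolved. By (S2), $q$ and $u$ have the same fate.

Define $\bar r$ and $\bar u$ in the same way for $\qb$. If $u=\bar u$, we are done. Otherwise, (P2) and the triangle inequality give
\begin{equation}
|r-\bar r|\le\theta_{q\qb}\le\frac{\min(r,\bar r)}{\eps}\,,\qquad
\theta_{u\bar u}\lesssim r+\bar r+\theta_{q\qb}\,.
\end{equation}
Inserting these bounds and Eq.~\eqref{eq:u} into Eq.~\eqref{eq:lund}, we find $d_{u\bar u}\lesssim\eps^{-2-4\beta}$. This link is cheap and its ends are unresolved. Hence $q$ and $\qb$ are kept or dropped together, and their flavours cancel.

\paragraph{The remaining quarks.}
A member of a non-soft pair has $E\ge\eps^4>\lambda$. If it belongs to $J$, it lies within $\lambda$ of some $a\in J_0$, by (C1). Since soft pairs do not affect the cones, the total flavour of $C_a$ is $f_a$, as announced. The parent links from such a quark to $x_a$ cost at most $\eps^{-4}$, so by (S2) it shares the fate of $x_a$. Using (S1),
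\begin{equation}
F(J)=\sum_{a:\ x_a\text{ kept in }J}f_a=\sum_{a\text{ kept in }J_0}f_a=F(J_0)\,.
\end{equation}
This completes the proof of Proposition~\ref{prop:kin}.

\subsection{The Mislabelled Cross Section}

Set $\eps=\lambda^{1/(KN)}$, and consider all events with a jet that is $\lambda$-close to a resolved jet of margin $\eps$. We count every unpaired event as mislabelled. By Proposition~\ref{prop:kin} there are no other mislabelled events, and Proposition~\ref{prop:dyn} gives our main result,
\begin{equation}\label{eq:main}
\boxed{\;\sigma_N(\text{mislabelled})\lesssim\lambda^{1/(KN)}\,\log^{2N}\frac1\tau\;}
\end{equation}
for every $N$. The right-hand side vanishes as $\lambda\to0$ with $\tau=\lambda^M$, for any fixed $M$ however large. A failure rate that falls as a power of the resolution scale is the property tested numerically, at fixed multiplicities, in Ref.~\cite{IFN}. Here it holds analytically at all multiplicities, including initial-state radiation.

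Agreement in the strict limit alone would not suffice, because an observable that approaches its limit too slowly can still give divergent integrals~\cite{Sterman79,KMT}. Eq.~\eqref{eq:main} provides a power-law rate. It is also uniform over resolved jets whose margin shrinks like $\lambda^{1/(KN)}$. It therefore covers nested limits, in which $J_0$ itself contains soft or collinear partons or approaches a decision boundary of the groomer.

\section{A Limit on Flavour-Blind Grooming}\label{sec:limit}

The condition $\lambda\le\eps^{KN}$ becomes more restrictive with the multiplicity. We have not optimised $K$, but the linear growth with $N$ cannot be avoided.

\begin{prop}\label{prop:limit}
Take any rule that selects a subset of a jet's constituents from their momenta alone. For $N\ge10$ and small $\eps$, there is an $\eps$-paired $N$-parton event with an anti-$k_T$ jet that is $\lambda$-close to a single quark $Q$, with $\lambda\sim\eps^{(N-2)/2}$, and whose selected constituents do not have the flavour of $Q$.
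\end{prop}

To see this, set $m=N-2$ and $\eta=3\eps$, and take $R<1/2$ for definiteness. Start with a hard parton $0$ recoiling against an anti-quark $\bar Q$. Add partons $j=1,\dots,m$ along a great circle, with
\begin{equation}
E_j=\eta^j,\qquad\theta_{0j}=2R\,\eta^{m-j}.
\end{equation}
The jet consists of partons $0,\dots,m-1$. It is $\lambda$-close to a single parton with $\lambda\sim\eta^{m/2}$. The rule selects a subset without knowing the flavours, so we may assign them afterwards. All partons not mentioned are gluons.
\begin{itemize}
\item If parton $0$ is not selected, make it $Q$.
\item If parton $0$ is selected and parton $1$ is not, make parton $1$ the quark $Q$.
\item Otherwise there is a $j\ge1$ that is selected while $j+1$ is not, since parton $m$ is outside the jet. Make parton $0$ the quark $Q$, and make $j$ and $j+1$ a $q\qb$ pair.
\end{itemize}
In each case the selected flavour differs from $f_Q$. Neighbouring energies have a ratio of at least $\eta$, so (P1) holds. Any parton harder than $j$ is at least $\theta_{0j}/2\ge\eps\,\theta_{j,j+1}$ away from both $j$ and $j+1$, so (P2) holds. Finally, the extra pair is soft if $j\ge4$ and lies within $\lambda$ of parton $0$ if $j\le3$. The resolved flavour is therefore $f_Q$, as claimed.

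Proposition~\ref{prop:kin} is thus optimal up to the value of $K$. This is a kinematic statement, and we do not claim a matching lower bound on the cross section in Eq.~\eqref{eq:main}.

\section{Conclusions}\label{sec:concl}

We have shown that an IRC safe jet flavour requires neither flavour-dependent clustering nor information from outside the jet, at any order. It is enough to supplement the two sides of the SD condition with links between nearby emissions, and to keep or drop linked emissions together. This answers the question left open in Ref.~\cite{CLMR}. Compared with the all-order proposals of Refs.~\cite{CMP,GHS,IFN}, the definition uses less information and comes with an analytic bound on mislabelling at every multiplicity.

The kinematic part of the proof is independent of the matrix element. It applies to loop corrections under the usual expectation that loops multiply Eq.~\eqref{eq:unpaired} by logarithms without removing its power suppression. Conversely, Eq.~\eqref{eq:unpaired} is independent of the groomer. It reduces the safety of any flavour algorithm to a geometric question about paired events, and may allow similar proofs for the existing algorithms.

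We have not studied the groomer numerically. The exponent in Eq.~\eqref{eq:main} is a worst-case bound and says little about the size of corrections at collider energies. The choice of $\zcut$ and $\beta$, the effects of hadronisation and quark masses, and the prospects for resummation remain to be explored.

\appendix

\section{Calculations at Arbitrary Multiplicity}\label{app:tree}

Here we prove Proposition~\ref{prop:dyn}. At fixed $N$ there are finitely many diagrams, helicities, colours and energy orderings. It is therefore enough to bound the square of one diagram for one energy ordering.

\subsection{Lines and Propagators}

We first identify a \emph{core} of the diagram. In a decay, the core is the vertex of the current. In a hadron collision, let $h$ be the massive boson if there is one, and otherwise the parton with the largest transverse momentum. Both light-cone components of $h$ along the beams are bounded below. The core is the vertex at which the paths joining $h$ and the two incoming partons meet. If $h$ is the boson, the core also includes the path from that vertex to $h$, whose lines have virtuality at least $m_h^2$. In all cases the vertices and propagators of the core are bounded.

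Each subtree attached to the core contains at most one incoming parton. We identify a line of a subtree with the set $S$ of external partons on the side away from the core. Its \emph{leader} $\ell$ is the incoming parton if $S$ contains one, and otherwise the most energetic member. Let $E_S$ and $\hat n_S$ be the energy and direction of the leader, and define
\begin{equation}
t_S=\sum_{i\in S}E_i\,\theta_{i\ell}^2\,,\qquad\vartheta_S^2=\frac{t_S}{E_S}\lesssim1\,.
\end{equation}
The triangle inequality gives $t_A\lesssim t_S$ for any line $A\subset S$.

Let $P$ be the momentum of the line, with $P^\pm=P^0\pm\hat n_S\cdot\vec P$. Then
\begin{equation}\label{eq:kin}
|P^+|\lesssim E_S\,,\qquad|P_\perp|\lesssim E_S\vartheta_S\,,\qquad|P^-|=\frac{t_S}2\,,\qquad|P^2|\gtrsim E_S\,t_S\,.
\end{equation}
For a final-state line, the last bound follows from $P^2=\sum_{i<j}E_iE_j\theta_{ij}^2$. For a line containing an incoming parton, $P^+$ is the sum of the plus components of the final-state particles outside $S$. These include $h$, so $P^+\gtrsim1$ and $-P^2=P^+t_S/2+P_\perp^2\gtrsim t_S$.

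Tree amplitudes are independent of the choice of linear gauge, and the gauge vector may depend on the momentum. We use temporal gauge for timelike gluons and Coulomb gauge for spacelike ones. Up to phases, the non-zero components are
\begin{align}
\text{timelike:}\quad&D^{ij}=\frac{1}{P^2}\left(\delta^{ij}-\frac{P^iP^j}{(P^0)^2}\right),\\
\text{spacelike:}\quad&D^{ij}=\frac{1}{P^2}\left(\delta^{ij}-\frac{P^iP^j}{|\vec P|^2}\right),\qquad D^{00}=\frac1{|\vec P|^2}\,.
\end{align}
There are no spurious poles, since $P^0\ge E_S$ in the first case and $|\vec P|\gtrsim1$ in the second.

We divide the spinor on each quark line $S$ by $\sqrt{E_S}$. With $\vec\alpha=\gamma^0\vec\gamma$, the quark propagator becomes $(P^0+\vec\alpha\cdot\vec P)/(E_SP^2)$. The coupling to a gluon field $A$ becomes $\sqrt{EE'}\,(A^0-\vec\alpha\cdot\vec A)$, where $E$ and $E'$ belong to the two quark lines.

Call a gluon polarisation \emph{physical} if it is spatial and orthogonal to $\hat n_S$. Call a spinor physical if it has $\vec\alpha\cdot\hat n_S=1$. In a basis of physical and remaining components, Eq.~\eqref{eq:kin} shows that the blocks of all three propagators satisfy
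\begin{equation}\label{eq:blocks}
|D_S|\lesssim\frac1{E_S\,t_S}\begin{pmatrix}1&\vartheta_S\\ \vartheta_S&\vartheta_S^2\end{pmatrix}.
\end{equation}

\subsection{A Uniform Bound on Tree Diagrams}

Consider the off-shell current~\cite{BG} of the subdiagram $S$, including its propagator. We show by induction that its physical components are $\lesssim\mathcal A_S$ and its remaining components are $\lesssim\vartheta_S\mathcal A_S$, with $\mathcal A_S$ defined recursively below. External partons are physical and have $\mathcal A=1$.

Let a cubic vertex join lines $A$ and $B$ into $S$, where $A$ contains the leader. Set $\Theta^2=t_S/E_B$. Then $\vartheta_A$, $\vartheta_B$, $\vartheta_S$ and $|\hat n_B-\hat n_S|$ are all $\lesssim\Theta$.

The vertex is of size at most $E_S\sqrt\rho$. Here $\rho=1$ for three gluons, and for a quark--gluon vertex $\rho$ is the ratio of the smaller to the larger energy of its two quark lines. The vertex vanishes if all momenta are proportional to $(1,\hat n_S)$ and all three states are physical with respect to $\hat n_S$. For gluons, this is because every term contains the product of a momentum and a polarisation. For quarks, it is because $\vec\alpha_\perp$ anticommutes with $\vec\alpha\cdot\hat n_S$.

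The actual momenta and currents deviate from this configuration by relative amounts $\lesssim\Theta$. Before the propagator is applied, the physical components are thus $\lesssim\Theta E_S\sqrt\rho\,\mathcal A_A\mathcal A_B$, and the others are $\lesssim E_S\sqrt\rho\,\mathcal A_A\mathcal A_B$. Eq.~\eqref{eq:blocks} and $\vartheta_S\lesssim\Theta$ then give the claim, with
\begin{equation}
\mathcal A_S=\frac{\Theta\sqrt\rho}{t_S}\,\mathcal A_A\mathcal A_B=\sqrt{\frac{\rho}{E_B\,t_S}}\;\mathcal A_A\mathcal A_B\,.
\end{equation}
A four-gluon vertex joining $A$, $B$ and $C$ is bounded. Since $E_S\ge\sqrt{E_BE_C}$, Eq.~\eqref{eq:blocks} gives the claim with
\begin{equation}
\mathcal A_S=\frac{\mathcal A_A\mathcal A_B\mathcal A_C}{\sqrt{E_B\,t_S}\,\sqrt{E_C\,t_S}}\,.
\end{equation}

For a final-state parton $i$, let $S(i)$ be the smallest line that contains $i$ and has a different leader. Call that leader the \emph{emitter} of $i$, let $\phi_i$ be its angle to $i$, and put $t_i=t_{S(i)}$. If $i$ leads a whole subtree, it has no emitter and we set $t_i=\phi_i=1$. In either case $t_i\ge E_i\phi_i^2$.

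Follow a fermion line from one external end to the other, and let $E_{\min}$ and $E_{\max}$ be the extreme values of $E_S$ along it. If it touches the core, set $E_{\max}=1$. A quark subtree entering the core supplies a factor $E_S$ to the squared diagram through its spinor normalisation. The product of these factors and of the ratios $\rho$ along the fermion line is at most $E_{\min}/E_{\max}$. We conclude that, throughout phase space,
\begin{equation}\label{eq:bound}
|\mathcal M_\text{diagram}|^2\lesssim\prod_{i=1}^N\frac1{E_i\,t_i}\prod_{\text{fermion lines}}\frac{E_{\min}}{E_{\max}}\,.
\end{equation}

As a check, take a soft pair emitted from a hard quark $Q$, with $E_\qb<E_q$. The right-hand side is then of order $[E_q^2E_\qb\,\theta_{q\qb}^2(E_q\theta_{Qq}^2+E_\qb\theta_{Q\qb}^2)]^{-1}$. This does bound the known soft-collinear matrix element~\cite{CG,CLMR}.

\subsection{Unpaired Events}

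If an event is not $\eps$-paired, then in each diagram the pairing by fermion lines fails. Let $\{q,\qb\}$ be a pair that violates (P1) or (P2).

Suppose first that its fermion line has $E_{\min}/E_{\max}\le\eps$. This includes every violation of (P1), since flavour can change only in the core. Eq.~\eqref{eq:bound} gives
\begin{equation}\label{eq:case1}
|\mathcal M_\text{diagram}|^2\lesssim\eps\prod_i\frac1{E_i^2\phi_i^2}\,.
\end{equation}

Otherwise $E_{\min}/E_{\max}>\eps$, and there is a parton $k$ with $E_k>E_+/\eps$ and, say, $\theta_{qk}<\eps\,\theta_{q\qb}$. Then $E_{\max}<E_k\le1$, so the fermion line touches neither the core nor an incoming parton's line. It must originate from a final-state gluon line $G$ that contains both $q$ and $\qb$. The leader $g$ of $G$ has $E_g=E_{\max}$, and
\begin{equation}
t_g\gtrsim t_G\ge\tfrac12E_-\theta_{q\qb}^2\ge\tfrac12\eps E_g\,\theta_{q\qb}^2\,.
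\end{equation}
In this region, Eq.~\eqref{eq:bound} therefore gives
\begin{equation}\label{eq:case2}
|\mathcal M_\text{diagram}|^2\lesssim
\frac{\mathbf 1\left[\theta_{qk}<\eps\,\theta_{q\qb}\right]}{\eps\,E_g^2\,\theta_{q\qb}^2}
\prod_{i\ne g}\frac1{E_i^2\phi_i^2}\,.
\end{equation}

\subsection{Phase-Space Integration}

We first remove the constraint of momentum conservation. If all energies and angles change by bounded factors, Eqs.~\eqref{eq:case1} and~\eqref{eq:case2} keep their form, with different constants in the prefactor, the indicator function and the cutoffs.

For a decay, average over boosts and dilations in a small fixed neighbourhood of the identity. These change energies and angles by bounded factors, and the total momentum sweeps out an open set. Since phase space is Lorentz invariant and homogeneous, the integral is bounded by a constant times the integral with the unconstrained measure $\prod_iE_i\,dE_i\,d\Omega_i$, over $E_i\lesssim1$.

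In a hadron collision, the incoming momentum fractions are bounded below, so the parton densities are bounded. Integrating over the fractions removes the two longitudinal constraints. A massive boson, if present, absorbs the transverse ones. Otherwise, average over the maps $\vec p_i\to\vec p_i+\vec v\,|p_{T,i}|$, where $\vec v$ is a small transverse vector. These maps fix the beam axis, are homogeneous, and are Lipschitz-close to the identity. They therefore change energies, angles and volumes by bounded factors. They shift the total transverse momentum to $\vec v\sum_i|p_{T,i}|$, and the sum is bounded below by the jet cut. The unconstrained measure again results.

With this measure, Eq.~\eqref{eq:case1} becomes $\eps\prod_i(dE_i/E_i)(d\Omega_i/\phi_i^2)$. The emitter relation defines a forest, so the angles can be integrated one at a time, starting from its leaves. Each of the $2N$ integrals gives at most one logarithm, for a total $\lesssim\eps\log^{2N}(1/\tau)$.

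For Eq.~\eqref{eq:case2}, keep only the cutoffs on the energies and on the $\phi_i$ with $i\ne g$. Let $G'$ be the largest line whose leader is $g$. It contains $q$ and $\qb$, but not $k$, because $E_k>E_g$. Every member of $G'$ other than $g$ has its emitter in $G'$, and no parton outside $G'$ has its emitter there. A rigid rotation of $G'$ thus leaves everything unchanged except the indicator function.

The average of the indicator function over such rotations is $\lesssim\eps^2\theta_{q\qb}^2$. This cancels the factor $\theta_{q\qb}^{-2}$ and leaves one power of $\eps$. The remaining integrals are done as before and again give $\lesssim\eps\log^{2N}(1/\tau)$. Summing over the finitely many choices of $q$, $\qb$ and $k$ proves Proposition~\ref{prop:dyn}.

\begin{thebibliography}{99}

\bibitem{BSZ} A.~Banfi, G.~P.~Salam and G.~Zanderighi, \emph{Infrared safe definition of jet flavour}, Eur.\ Phys.\ J.\ C 47 (2006) 113, arXiv:hep-ph/0601139.

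\bibitem{CLMR} S.~Caletti, A.~J.~Larkoski, S.~Marzani and D.~Reichelt, \emph{Practical jet flavour through NNLO}, arXiv:2205.01109.

\bibitem{SD} A.~J.~Larkoski, S.~Marzani, G.~Soyez and J.~Thaler, \emph{Soft Drop}, JHEP 05 (2014) 146, arXiv:1402.2657.

\bibitem{antikt} M.~Cacciari, G.~P.~Salam and G.~Soyez, \emph{The anti-$k_t$ jet clustering algorithm}, JHEP 04 (2008) 063, arXiv:0802.1189.

\bibitem{CMP} M.~Czakon, A.~Mitov and R.~Poncelet, \emph{Infrared-safe flavoured anti-$k_T$ jets}, JHEP 04 (2023) 138, arXiv:2205.11879.

\bibitem{GHS} R.~Gauld, A.~Huss and G.~Stagnitto, \emph{Flavor identification of reconstructed hadronic jets}, arXiv:2208.11138.

\bibitem{IFN} F.~Caola, R.~Grabarczyk, M.~L.~Hutt, G.~P.~Salam, L.~Scyboz and J.~Thaler, \emph{Flavoured jets with exact anti-$k_t$ kinematics and tests of infrared and collinear safety}, arXiv:2306.07314.

\bibitem{LH} A.~Behring et al., \emph{Flavoured jet algorithms: a comparative study}, arXiv:2506.13449.

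\bibitem{WTAflav} S.~Caletti, A.~J.~Larkoski, S.~Marzani and D.~Reichelt, \emph{A fragmentation approach to jet flavor}, arXiv:2205.01117.

\bibitem{LR} A.~J.~Larkoski and D.~Reichelt, \emph{Precision jet flavor tagging with massive quarks}, arXiv:2612.13866.

\bibitem{Larkoski} A.~J.~Larkoski, \emph{Flavor-changing non-global logarithms}, arXiv:2510.06031.

\bibitem{Generet} T.~Generet, \emph{IRC-safe jet flavour at leading power}, arXiv:2511.23423.

\bibitem{Lund} F.~A.~Dreyer, G.~P.~Salam and G.~Soyez, \emph{The Lund jet plane}, arXiv:1807.04758.

\bibitem{Kruskal} J.~B.~Kruskal, Proc.\ Amer.\ Math.\ Soc.\ 7 (1956) 48.

\bibitem{Cousty} J.~Cousty, G.~Bertrand, L.~Najman and M.~Couprie, IEEE Trans.\ Pattern Anal.\ Mach.\ Intell.\ 31 (2009) 1362.

\bibitem{BravyiHaah} S.~Bravyi and J.~Haah, Phys.\ Rev.\ Lett.\ 111 (2013) 200501.

\bibitem{Sterman} G.~Sterman, Phys.\ Rev.\ D 17 (1978) 2773 and 2789; S.~B.~Libby and G.~Sterman, Phys.\ Rev.\ D 18 (1978) 3252.

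\bibitem{CG} S.~Catani and M.~Grazzini, \emph{Infrared factorization of tree-level QCD amplitudes at the next-to-next-to-leading order and beyond}, arXiv:hep-ph/9908523.

\bibitem{CA} Yu.~L.~Dokshitzer, G.~D.~Leder, S.~Moretti and B.~R.~Webber, arXiv:hep-ph/9707323; M.~Wobisch and T.~Wengler, arXiv:hep-ph/9907280.

\bibitem{WTA} D.~Bertolini, T.~Chan and J.~Thaler, arXiv:1310.7584; A.~J.~Larkoski, D.~Neill and J.~Thaler, arXiv:1401.2158.

\bibitem{Sterman79} G.~Sterman, Phys.\ Rev.\ D 19 (1979) 3135.

\bibitem{KMT} P.~T.~Komiske, E.~M.~Metodiev and J.~Thaler, \emph{The hidden geometry of particle collisions}, arXiv:2004.04159.

\bibitem{BG} F.~A.~Berends and W.~T.~Giele, Nucl.\ Phys.\ B 306 (1988) 759.

\end{thebibliography}

\end{document}
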